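\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\vphi{\varphi}
\def\eps{\varepsilon}

\begin{document}

\title{The set of selected speeds for coupled wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of speeds at which coupled wave equations carry kinks. For two fields with an analytic, even and periodic potential, the kink speeds between the two characteristic speeds form the empty set, the whole interval, or a countable set without isolated points. We give explicit conditions under which the last case occurs and every topological charge in a sector of the lattice is realized. No small coupling, genericity assumption or invariant submanifold is required. For two coupled Josephson junctions the conditions hold at all parameter values off one explicit surface. Uniqueness, a speed limit and a discreteness criterion are obtained for any number of fields.
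\end{abstract}

\section{Introduction}

Cadoni and Gaeta \cite{CG}, extending an observation made on a model of DNA \cite{CDG}, proposed a mechanism by which the coupling of wave equations fixes the speed of travelling waves. At special speeds the travelling wave equations have a one-dimensional invariant submanifold, related to a reflection symmetry, and the wave runs along it. They concluded that the selected speeds are finitely many, their number being limited by the number of equations. Their argument finds the speeds at which waves of a particular shape exist. It leaves open whether waves of other shapes exist at other speeds.

Here we consider all travelling waves of finite energy. Below the lowest characteristic speed there is no selection. Above it a kink resonates with linear waves, and a kink that does not radiate is an embedded soliton \cite{YMK}. Discrete speeds of this kind have been found in dispersive and nonlocal sine-Gordon models \cite{CK,AMM}, and the bunching of fluxons by their radiation has been simulated for coupled junctions \cite{GMU}.

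The closest rigorous results are of two types. Those of the first type start from a given loop to a saddle-centre and find multiple loops in its unfolding \cite{MHO,KL,GR}. Those of the second type treat a specific equation near a singular limit, and obtain a sequence of parameter values from an exponentially small splitting \cite{BGG,BGP}; see also \cite{BGLP}. Both are local in the parameter.

Our results are global. For two fields with an even periodic potential we find the possible topological types of the whole set of speeds (Theorem \ref{th:three}). We then show, without assuming that any kink is known, that kinks exist with every charge in a two-dimensional sector (Theorem \ref{th:exist}). In particular, the selected speeds are infinite in number. Theorem \ref{th:N} concerns $N$ fields, and Theorem \ref{th:CJJ} applies the theory to Josephson junctions.

The setting is as follows. We take $N\ge2$ real fields $\Phi(x,t)\in\mathbb R^N$ with Lagrangian
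\begin{equation}
\mathcal L=\tfrac12\,\Phi_t\cdot R\,\Phi_t-\tfrac12\,\Phi_x\cdot K\,\Phi_x-V(\Phi),
\end{equation}
where $R$ and $K$ are constant, symmetric and positive definite. The off-diagonal entries of $K$ are the gradient couplings of \cite{CG}. The potential $V\ge0$ is real analytic. It has at least two zeros, the \emph{vacua}, and its Hessian is positive definite at each of them. It is invariant under a discrete group $\Lambda$ of translations, possibly trivial, and $\{V\le\eta\}$ is compact modulo $\Lambda$ for some $\eta>0$.

A \emph{kink} of speed $c\ge0$ is a nonconstant $C^2$ solution $\Phi=U(z)$, $z=x-ct$, of finite energy:
\begin{equation}\label{TW}
MU''=\nabla V(U),\qquad M=K-c^2R,\qquad \int\big(|U'|^2+V(U)\big)\,dz<\infty .
\end{equation}
Each crossing of a fixed small shell around a vacuum costs a fixed amount of energy. Hence $U$ tends to vacua $a$ and $b$ as $z\to-\infty$ and $z\to+\infty$. We call $b-a$ the \emph{charge}. The quantity $U'\cdot MU'-2V$ is constant and integrable, so
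\begin{equation}\label{energy}
U'\cdot MU'=2V(U).
\end{equation}

Section \ref{sec:lin} fixes the linear notation, Section \ref{sec:nonlin} contains the general theory, and Section \ref{sec:ex} treats three models from \cite{CG}. Two estimates are proved in the Appendices.

\section{The linear case}\label{sec:lin}

Choose a basis $e_1,\dots,e_N$ with
\[
Ke_i=s_i^2Re_i,\qquad e_i\cdot Re_j=\delta_{ij},\qquad 0<s_1\le\dots\le s_N .
\]
The $s_i$ are the \emph{characteristic speeds}, and in this basis $M=\mathrm{diag}(s_i^2-c^2)$.

At a vacuum with Hessian $H$, the linearization of \eqref{TW} is $U''=M^{-1}HU$. The matrix $M^{-1}H$ is self-adjoint for the scalar product defined by $H$, and it is similar to $H^{1/2}M^{-1}H^{1/2}$. For $s_j<c<s_{j+1}$ it therefore has $j$ negative and $N-j$ positive eigenvalues. A negative eigenvalue $-k^2$ gives a harmonic wave $e^{ik(x-ct)}$ which keeps pace with the kink.

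We will work mainly in the \emph{window}
\[
G=(s_{N-1},s_N),
\]
assumed nonempty. For $c\in G$ there is exactly one positive eigenvalue $\lambda^2$. Its eigenvector $\xi$ satisfies
\begin{equation}\label{timelike}
\xi\cdot M\xi=\lambda^{-2}\,\xi\cdot H\xi>0 .
\end{equation}

\section{The nonlinear case}\label{sec:nonlin}

We first dispose of slow and fast waves. The existence statement below is standard \cite{Rab,AF}, and we recall its proof.

\begin{proposition}\label{pr:slow}
There are no kinks with $c\ge s_N$. For every $c<s_1$, every vacuum $a$ is joined by a kink to some other vacuum.
\end{proposition}

\begin{proof}
If $c\ge s_N$, then \eqref{energy} forces $V(U)=0$, so $U$ is constant.

If $c<s_1$, take a minimizing sequence $U_n$ for $\int(\frac12U'\cdot MU'+V)$ among curves from $a$ to the other vacua. Fix a small $\rho>0$, and let $z=0$ be the first point where $|U_n-a|=\rho$. A subsequence converges locally uniformly to a curve $U$ from $a$ to a vacuum $b$, with action at most the infimum. Suppose $b=a$. For large $Z$ we could then replace $U_n$ on $(-\infty,Z]$ by a short segment from $a$, lowering its action by a fixed amount. This is impossible, so $b\ne a$ and $U$ is a minimizer.
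\end{proof}

Thus a speed below $s_1$ is never selected. For two fields, it remains to study the window.

\subsection{Orbits and rays}

Let $c\in G$, and write $U=ue_N+\sum_{i<N}v_ie_i$. After rescaling $z$ by $\sqrt{s_N^2-c^2}$, equations \eqref{TW} and \eqref{energy} become
\begin{equation}\label{sys}
u''=V_u,\qquad Bv''=-V_v,\qquad u'^2=v'\cdot Bv'+2V,
\end{equation}
where $B=\mathrm{diag}\big((c^2-s_i^2)/(s_N^2-c^2)\big)$ is positive definite.

If $u'=0$ at some point, then $v'=0$ and $V=0$ there, and the solution is constant. This monotonicity of systems with indefinite kinetic energy goes back to Hofer and Toland \cite{HT,Tol}. In view of the symmetry $z\to-z$, we need only consider solutions of \eqref{sys} with $u'>0$. We call these \emph{orbits}. Each orbit is a graph $v=g(u)$, and
\begin{equation}\label{cone}
g_u\cdot Bg_u\le1,\quad\text{with equality only where }V=0 .
\end{equation}

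Suppose $u$ stays bounded along an orbit as $z$ increases. Then $U$ converges by \eqref{cone}, and $U''$ is bounded. So the orbit exists for all large $z$, and $U'\to0$, $V\to0$. We say that it \emph{ends} at a vacuum, and we define \emph{leaving} a vacuum in the same way for $z\to-\infty$. An orbit may also \emph{pass through} a vacuum at finite $z$, with nonzero velocity. This distinction will be important.

The following description of orbits near a vacuum is proved in Appendix \ref{app:A}.

\begin{lemma}\label{le:box}
Let $b$ be a vacuum, placed at the origin, and let $c_*\in G$. There is a box $|u|\le\delta$, $|v|\le r_0$ containing no other vacuum, where $\delta$ may be taken arbitrarily small for fixed $r_0$. There are also a constant $C$ and an analytic function $\sigma(u,c)$, with $\sigma(0,c)=0$, such that the following holds for $c$ near $c_*$.
\begin{enumerate}
\item[(i)] The graph $v=\sigma(u,c)$ consists of $b$, an arc of an orbit ending at $b$, and an arc of an orbit leaving $b$. Both converge to $b$ exponentially.
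\item[(ii)] Put $w=v-\sigma(u,c)$. On any arc of an orbit in the box, the values of $|w|+|w'|$ at two points differ at most by a factor $C$.
\item[(iii)] If $N=2$ and $w\not\equiv0$, the polar angle $\theta$ of $\zeta=(w',kw)$ satisfies $|\theta'-k|\le Cu'$. Here $-k(c)^2$ is the negative eigenvalue of the linearization.
\end{enumerate}
\end{lemma}

We take $\delta\ll r_0$. By \eqref{cone}, an orbit entering the box close to the graph of $\sigma$ then stays in the box while $|u|\le\delta$. By (ii), it ends at $b$ if and only if $w=w'=0$ on entering; otherwise it crosses the whole box. Hence exactly one orbit ends at each vacuum, and likewise exactly one leaves it. The kinks with $u'>0$ are precisely the orbits that leave a vacuum and end at a vacuum.

Fix a vacuum $a$, placed at the origin, and follow the orbit leaving it. If this ends at a vacuum, continue along the orbit leaving that vacuum, and so on. We call the resulting curve the \emph{ray} $\Gamma_c$, and the vacua where two orbits are joined its \emph{junctions}. By \eqref{cone}, a bounded range of $u$ contains finitely many junctions. So the ray is a graph $v=g_c(u)$ over all $u\ge0$.

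\begin{lemma}\label{le:cont}
The function $g_c(u)$ is continuous in $(c,u)$. If $\Gamma_{c_*}$ has no junction at $u=u_0>0$, the same holds for $c$ near $c_*$, and the state $(U,U')$ at $u=u_0$ is continuous in $c$ at $c_*$. If there is no junction with $0<u\le u_0$, this state is analytic in $c$.
\end{lemma}

\begin{proof}
Near $a$ the ray is the graph of $\sigma$. Between junctions we use the analytic dependence of solutions on data and parameters, since orbits are transversal to the sections $u=\mathrm{const}$.

It remains to cross the box around a junction of $\Gamma_{c_*}$. At its entrance $(w,w')\to0$ as $c\to c_*$. Either $\Gamma_c$ follows the graph of $\sigma$, or it crosses the box as a single orbit. In both cases $(w,w')\to0$ uniformly in the box, by Lemma \ref{le:box}(ii). The last equation in \eqref{sys} then gives the convergence of $u'$. Joint continuity follows from \eqref{cone}.
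\end{proof}

Let $S_{ab}$ be the set of $c\in G$ for which the orbit leaving $a$ ends at $b$.

\begin{lemma}\label{le:local}
Every $c\in S_{ab}$ satisfies
\begin{equation}\label{limit}
c^2<\frac{(b-a)\cdot K(b-a)}{(b-a)\cdot R(b-a)} .
\end{equation}
In particular, $S_{ab}=G$ is possible only if $b-a$ is parallel to $e_N$. Moreover, each point of $S_{ab}$ is either isolated in $S_{ab}$ or interior to it.
\end{lemma}

\begin{proof}
Integrating \eqref{cone} gives $|B^{1/2}(b_v-a_v)|<b_u-a_u$. This means $(b-a)\cdot M(b-a)>0$, which is \eqref{limit}. The quotient in \eqref{limit} is less than $s_N^2$ unless $b-a$ is parallel to $e_N$.

Near a point of $S_{ab}$, the value of $(w,w')$ at the entrance of the box around $b$ is analytic in $c$. Its zero set is $S_{ab}$.
\end{proof}

\subsection{The two-dimensional case}\label{sec:two}

In this subsection and the next we assume:
\begin{itemize}
\item[(P)] $N=2$, $V(-\Phi)=V(\Phi)$, the group $\Lambda$ has rank two, and the vacua are exactly the points of $\Lambda$.
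\end{itemize}
Now $B$ is a number,
\[
B=\eps^2=\frac{c^2-s_1^2}{s_2^2-c^2},
\]
and $\eps$ runs from $0$ to $\infty$ as $c$ crosses $G$.

We take $a=0$. For $q\in\Lambda$ with $q_u>0$ we put
\[
S_q=S_{0q},\qquad S=\bigcup_qS_q,\qquad D_q(c)=g_c(q_u/2)-q_v/2 .
\]
The sets $S_q$ are disjoint, and $S$ is the set of all kink speeds in $G$. The function $D_q$ is continuous on $G$. It vanishes when the ray meets the point $q/2$.

The map $U(z)\mapsto q-U(-z)$ takes orbits to orbits. We call it the \emph{reflection about $q/2$}.

\begin{lemma}\label{le:sym}
\begin{enumerate}
\item[(i)] If $c\in S_q$, then $g_c(u+q_u)=g_c(u)+q_v$ for $u\ge0$, and $g_c(q_u-u)=q_v-g_c(u)$ for $0\le u\le q_u$.
\item[(ii)] The orbit leaving $0$ passes through $q/2$ if and only if $c\in S_q$.
\item[(iii)] $D_q(c)=0$ if and only if $c\in S_{q/j}$ for some integer $j\ge1$ with $q/j\in\Lambda$.
\end{enumerate}
\end{lemma}

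\begin{proof}
The first identity in (i) follows from the periodicity of $V$. The second holds because the reflected kink also leaves $0$, and so has the same graph. This gives the ``if'' parts of (ii) and (iii).

An orbit passing through $q/2$ has the same position and velocity there as its reflection. The two coincide, so an orbit leaving $0$ must then end at $q$. This proves (ii).

Finally, let $D_q(c)=0$ and $c\notin S_q$. By (ii), the first orbit of the ray ends at some $q'$ without having passed through $q/2$. By (i), for some $m\ge1$ the point $q/2-mq'$ is either $0$ or a point of the first orbit. In the second case it equals $q'/2$, by (ii). Hence $q=2mq'$ or $q=(2m+1)q'$.
\end{proof}

Next we look at speeds close to a selected one. The winding argument used here is the mechanism behind the cascades of \cite{MHO}. Analyticity takes the place of a transversality assumption.

\begin{lemma}\label{le:double}
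Let $c_*$ be an isolated point of $S_q$. Then both $S_{2q}$ and its complement accumulate at $c_*$ from either side.
\end{lemma}

\begin{proof}
Use the box around $q$, and let $c$ range over a short open interval with endpoint $c_*$. The entrance value $\zeta_{\rm in}(c)$ of $\zeta$ is analytic near $c_*$ and has an isolated zero there. Thus $\zeta_{\rm in}=(c-c_*)^p(\zeta_0+o(1))$ with $\zeta_0\neq0$, and its angle has a finite one-sided limit.

Let $T(c)$ be the length of the $z$-interval in which $u$ goes from $q_u-\delta$ to $q_u$. It is finite and continuous. It tends to infinity as $c\to c_*$, because the limiting orbit never reaches $u=q_u$. By Lemma \ref{le:box}(iii), the continuous determination of $\theta$ at $u=q_u$ satisfies
\begin{equation}\label{wind}
\Theta(c)=k(c)T(c)+O(1)\longrightarrow\infty .
\end{equation}
The orbit passes through $q$ exactly when $w=0$ at $u=q_u$, that is, when $\Theta\in\pi\mathbb Z$. By Lemma \ref{le:sym}(ii), this is equivalent to $c\in S_{2q}$.
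\end{proof}

The same winding excludes intervals of speeds.

\begin{lemma}\label{le:noint}
If $S_q\ne G$, every point of $S_q$ is isolated in $S_q$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{le:local}, $S_q$ contains a maximal open interval $I$, with an endpoint $c_*\in G$. We have $c_*\notin S_q$, since otherwise $c_*$ would be interior to $S_q$. But $D_q(c_*)=0$ by continuity. So $c_*\in S_{q'}$, with $q=jq'$ and $j\ge2$.

As $S_{q'}$ is disjoint from $I$, the point $c_*$ is isolated in $S_{q'}$. By Lemma \ref{le:double}, $I$ meets $S_{2q'}$. Hence $q=2q'$ and $I\subset S_{2q'}$. The same lemma says that $I$ meets the complement of $S_{2q'}$, a contradiction.
\end{proof}

\begin{lemma}\label{le:mult}
Suppose that no $S_q$ equals $G$. Then for every $n\ge2$ and every $c_*\in S_q$, the set $S_{nq}$ accumulates at $c_*$ from either side.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $q$ and $c_*$ at once. Lemmas \ref{le:double} and \ref{le:noint} give the case $n=2$. A composite $n$ is treated by applying the statement to two factors in turn. So let $n$ be an odd prime, and let $J$ be a short open interval with endpoint $c_*$.

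The junctions of $\Gamma_{c_*}$ are the multiples of $q$. Consider the finitely many lattice points of the form $q/j$ or $nq/j$ which are not multiples of $q$. By Lemma \ref{le:cont}, none of them is a junction of $\Gamma_c$ for $c\in J$. Also, $J$ is disjoint from $S_q$. Lemma \ref{le:sym}(iii) now shows that $D_q$ has a constant sign on $J$, and that every zero of $D_{nq}$ in $J$ belongs to $S_{nq}$. It is therefore enough to prove that $D_{nq}$ takes both signs on $J$.

For $c\in S_{mq}$, Lemma \ref{le:sym}(i) gives
\begin{equation}\label{signs}
D_{(2m+1)q}(c)=D_q(c),\qquad D_{(2m-1)q}(c)=-D_q(c).
\end{equation}
If $n\ge5$, the induction hypothesis provides points of $S_{mq}$ in $J$ for both $m=(n\pm1)/2$, and we are done.

If $n=3$, then \eqref{signs} with $m=2$ gives points of $J$ where $D_{3q}=-D_q$. We need a point where the two signs agree. Use the box around $q$, with $\delta<q_u/2$.

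At $u=q_u/2$, the orbit leaving $0$ and its reflection about $q/2$ have equal velocities, and their values of $v$ differ by $2D_q(c)$. The reflected orbit ends at $q$, so it enters the box with $\zeta=0$. Lipschitz dependence on initial data and Lemma \ref{le:box}(ii) then bound the value $\zeta_{\rm out}$ of $\zeta$ at $u=q_u+\delta$:
\[
|\zeta_{\rm out}|\le C|\zeta_{\rm in}|\le C'|D_q(c)| .
\]

A small value of $\zeta$ at $u=q_u+\delta$ determines an orbit, with $u'$ fixed by \eqref{sys}. Let $F(c,\zeta)$ be the value of $v-3q_v/2$ on that orbit at $u=3q_u/2$. The function $F$ is analytic near $(c_*,0)$, and $F(c,0)=D_q(c)$ by periodicity. With $A=F_\zeta(c_*,0)$ we obtain
\[
D_{3q}(c)=F(c,\zeta_{\rm out})=D_q(c)+A\cdot\zeta_{\rm out}+o(|D_q(c)|)\qquad(c\to c_*).
\]
By \eqref{wind} and Lemma \ref{le:box}(iii), the angle of $\zeta_{\rm out}$ tends to infinity. So $A\cdot\zeta_{\rm out}=0$ at points of $J$ arbitrarily close to $c_*$. At such points $D_{3q}$ has the sign of $D_q$.
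\end{proof}

A set of isolated points of the line is countable. Lemmas \ref{le:local}, \ref{le:noint} and \ref{le:mult} therefore give the following classification.

\begin{theorem}\label{th:three}
Assume (P). Each $c\in G$ carries at most one kink, up to translations of $z$, lattice translations and $z\to-z$. Exactly one of three cases occurs.
\begin{itemize}
\item[\bf 1)] $S$ is empty.
\item[\bf 2)] $S=S_q=G$ for a single charge $q$, which is parallel to $e_2$.
\item[\bf 3)] $S$ is countably infinite and has no isolated point. Each $S_q$ consists of isolated points, and each of these is a limit from both sides of points of $S_{nq}$, for every $n\ge2$.
\end{itemize}
\end{theorem}

In case 3), $S$ is homeomorphic to the rational numbers, by Sierpi\'nski's theorem \cite{Sie}. In no case is $S$ finite and nonempty.

\subsection{Existence of selected speeds}

We now give two sufficient conditions for case 3). The first is the mechanism of \cite{CG}, operating inside the window.
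\begin{itemize}
\item[(L)] For some $c_0\in G$ there is a kink running along a straight segment from $0$ to a point $q^0\in\Lambda$, with $q^0_u>0$.
\end{itemize}
The second involves only the first two derivatives of the potential. Recall that a lattice vector is \emph{primitive} if it is not a proper multiple of another.
\begin{itemize}
\item[(W)] There are a primitive $q^0\in\Lambda$ with $q^0_u>0$ and an analytic function $h$ on $\mathbb R$, with $h(0)=0$ and $h(u+q_u^0)=h(u)+q_v^0$, such that $V_v=0$ and $V_{vv}>0$ on the curve $v=h(u)$.
\end{itemize}
We call this curve the \emph{valley}. By the implicit function theorem, (W) survives small changes of $R$ and $K$, and $C^2$-small changes of $V$ within the class (P) with the same lattice. In both cases we write $\tau=q_v^0/q_u^0$.

The implicit function theorem also shows that two graphs over $\mathbb R$ on which $V_v=0$ and $V_{vv}>0$ are either equal or disjoint. Comparing $h(u)$ with $-h(-u)$, we see that $h$ is odd. For $q\in\Lambda$, the periodic function $h(u)-h(u-q_u)-q_v$ has mean $\tau q_u-q_v$. If this mean is nonzero, the function never vanishes and has the sign of its mean. Evaluating it at $u=q_u$ shows that the valley contains no lattice points other than the multiples of $q^0$. Evaluating it at $u=q_u/2$ gives
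\begin{equation}\label{side}
\mathrm{sign}\big(h(q_u/2)-q_v/2\big)=\mathrm{sign}(\tau q_u-q_v)\qquad\text{if }\tau q_u\ne q_v .
\end{equation}

As $c\to s_1$ the ray approaches the valley. The precise statement is proved in Appendix \ref{app:B}.

\begin{lemma}\label{le:valley}
Assume (W). For every $L>0$ there is $C$ such that, for small $\eps$ and $0\le u\le L$, the function $w=v-h(u)$ satisfies $|w|\le C\eps$ and $|w'|\le C$ along $\Gamma_c$.
\end{lemma}

This rough estimate is enough to produce kinks close to the valley. We do not need the size of the radiation emitted along it.

\begin{lemma}\label{le:acc}
Assume (W). Then $S_{q^0}\cup S_{2q^0}$ accumulates at $s_1$.
\end{lemma}

\begin{proof}
Suppose that this set misses an interval $(s_1,c_1)$. Since $q^0$ is primitive, $D_{q^0}$ and $D_{2q^0}$ do not vanish there. Put $\ell=q_u^0$. By Lemma \ref{le:valley}, after decreasing $c_1$ we may assume that the ray contains no vacuum with $0<u<\ell$.

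On that range, both $g_c$ and its reflection $\tilde g_c(u)=q_v^0-g_c(\ell-u)$ solve the equation obtained by eliminating $z$ from \eqref{sys}:
\[
g_{uu}=f(u,g,g_u),\qquad f(u,v,p)=-(1-\eps^2p^2)\big(\eps^{-2}W_v+pW_u\big),
\]
where $W=\frac12\log V$. Let $y=g_c-\tilde g_c$. Then $y(\ell/2)=2D_{q^0}\neq0$ and $y(\ell)=D_{2q^0}\ne0$. The zeros of $y$ in $(\ell/2,\ell)$ are simple, by uniqueness for the initial value problem. By Lemma \ref{le:cont} their number is locally constant in $c$, hence constant on $(s_1,c_1)$.

On $[\ell/2,3\ell/4]$ both graphs are within $O(\eps)$ of the valley. Their slopes are bounded, by Lemma \ref{le:valley} and $u'\ge\sqrt{2V}$. On the valley $W_{vv}=V_{vv}/2V>0$. Hence, for small $\eps$ and some $\kappa>0$, along the segment joining $(g_c,\partial_ug_c)$ to $(\tilde g_c,\partial_u\tilde g_c)$ we have
\[
f_v\le-\kappa\eps^{-2},\qquad f_p=2pW_v+(3\eps^2p^2-1)W_u=O(1).
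\]
Thus $y_{uu}+a_1(u)y_u+a_0(u)y=0$, with $a_1$ bounded and $a_0\ge\kappa\eps^{-2}$. By Sturm's comparison theorem, the number of zeros of $y$ tends to infinity as $\eps\to0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{th:exist}
Assume (P) and either (L) or (W), with $q^0$ not parallel to $e_2$. Then case 3) occurs, and $S_q\neq\emptyset$ for every lattice vector $q$ in the open sector between $e_2$ and $q^0$. Under (W), the set $S_{2nq^0}$ also accumulates at $s_1$ for every $n\ge1$.
\end{theorem}

\begin{proof}
Changing the sign of $e_1$ if needed, we take $\tau>0$. The sector is then $0<q_v<\tau q_u$. By \eqref{cone} we have $|g_c(u)|\le u/\eps$, so
\[
D_q(c)\to-q_v/2<0\qquad\text{as }c\to s_2 .
\]
Under (L), the ray $\Gamma_{c_0}$ is the line $v=\tau u$, so $D_q(c_0)>0$. Under (W), Lemma \ref{le:valley} and \eqref{side} give $D_q(c)>0$ for $c$ near $s_1$. In either case $D_q$ has a zero in $G$. If $q$ is primitive, this zero belongs to $S_q$ by Lemma \ref{le:sym}(iii).

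The sector contains infinitely many primitive vectors, so cases 1) and 2) are excluded. The remaining charges are multiples of primitive ones, and they are supplied by case 3). The last statement follows from Lemma \ref{le:acc} and case 3).
\end{proof}

The proof has a simple picture. As $c$ decreases through the window, the ray turns from the direction $e_2$ to the direction $q^0$. It must sweep over every point of $\frac12\Lambda$ in between, and each such encounter produces a kink.

\subsection{The $N$-dimensional case}

Lemmas \ref{le:box}--\ref{le:local} use neither symmetry nor periodicity. They lead to a criterion for speed selection with any number of fields.

\begin{theorem}\label{th:N}
For $c\in G$, every kink has nonzero charge and satisfies \eqref{limit}. Up to translation in $z$, at most one kink with $u'>0$ leaves each vacuum.

Let $a,b$ be vacua with $a_u<b_u$, and suppose that no vacuum has $a_u<u<b_u$. Then either $S_{ab}=G$, or $S_{ab}$ has no accumulation point in $G$. If $b-a$ is not parallel to $e_N$, the second alternative holds, and $S_{ab}$ is finite (possibly empty) or a sequence converging to $s_{N-1}$.
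\end{theorem}

\begin{proof}
The first two statements have already been proved. Let $c_*\in G$ be a limit of points of $S_{ab}$. By Lemma \ref{le:cont}, the ray $\Gamma_{c_*}$ contains $b$ and has a junction there. It has no earlier junction, so $c_*\in S_{ab}$.

Thus $S_{ab}$ is closed in $G$. Its accumulation points in $G$ form a closed set, which is also open by Lemma \ref{le:local}. That set is therefore empty or equal to $G$. If $b-a$ is not parallel to $e_N$, then \eqref{limit} keeps $S_{ab}$ away from $s_N$.
\end{proof}

Theorems \ref{th:three} and \ref{th:exist} also apply to $N$ fields when the field equations can be restricted to a plane on which (P) holds. They then describe the kinks in that plane.

\section{Examples}\label{sec:ex}

We now return to three of the models considered in \cite{CG}. The charge $2\pi(m,n)$ is denoted by $[m|n]$.

\subsection{Coupled Josephson junctions}

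Without dissipation and bias, two coupled long junctions obey \cite{KM,CG}
\begin{equation}\label{CJJ}
\begin{aligned}
\vphi_{tt}-\vphi_{xx}+\alpha\psi_{xx}&=-\sin\vphi,\\
\mu^2\psi_{tt}-\psi_{xx}+\alpha\vphi_{xx}&=-\nu^2\sin\psi .
\end{aligned}
\end{equation}
Here $\mu,\nu>0$ and $0<|\alpha|<1$. We take $\alpha>0$, since $\psi\to-\psi$ changes its sign. Thus
\[
R=\begin{pmatrix}1&0\\0&\mu^2\end{pmatrix},\qquad
K=\begin{pmatrix}1&-\alpha\\-\alpha&1\end{pmatrix},\qquad
V=1-\cos\vphi+\nu^2(1-\cos\psi),
\]
and (P) holds. The speeds singled out for this model in \cite{CG} are the roots of $\det M=0$, which are the endpoints of $G$.

Let $r$ be the positive root of
\[
\alpha r^2+(\mu^2-1)r-\alpha\mu^2=0 .
\]
Then $r-1$ has the sign of $1-\mu$, and
\begin{equation}\label{s1}
e_1\propto(r,1),\qquad e_2\propto(\mu^2,-r),\qquad s_1^2=1-\frac\alpha r=\frac{1-\alpha r}{\mu^2}.
\end{equation}
Up to positive factors,
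\[
u=\vphi-r\psi,\qquad V_v=r\sin\vphi+\nu^2\sin\psi,\qquad V_{vv}=r^2\cos\vphi+\nu^2\cos\psi .
\]
The relation $V_v=0$ appears in \cite{GWU} as the condition satisfied by a wave of speed $s_1$. We distinguish three ranges of $r$.

\medskip\noindent\emph{(a) $r<\min(\nu,\nu^2)$.} On the curve $\psi=-\arcsin(r\nu^{-2}\sin\vphi)$ we have $V_v=0$ and
\[
\nu^4\cos^2\psi=\nu^4-r^2\sin^2\vphi>r^4\cos^2\vphi .
\]
Hence $V_{vv}>0$, and $du/d\vphi\propto V_{vv}/\cos\psi>0$. So (W) holds with $q^0=[1|0]$.

\medskip\noindent\emph{(b) $r>\max(\nu,\nu^2)$.} On the curve $\vphi=-\arcsin(\nu^2r^{-1}\sin\psi)$ we have $V_v=0$ and
\[
r^4\cos^2\vphi=r^4-r^2\nu^4\sin^2\psi>\nu^4\cos^2\psi .
\]
Hence $V_{vv}>0$, and $u$ increases as $\psi$ decreases. So (W) holds with $q^0=[0|-1]$.

\medskip\noindent\emph{(c) The remaining values, except $r=\nu^2$.} Either $\nu^2<r\le\nu<1<\mu$, or $\mu<1<\nu\le r<\nu^2$. On the line $\psi=-\vphi$ the two travelling wave equations coincide at the speed $c_0$ given by
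\[
c_0^2=\frac{(1+\alpha)(1-\nu^2)}{\mu^2-\nu^2},
\]
where they read
\[
\frac{(1+\alpha)(\mu^2-1)}{\mu^2-\nu^2}\,\vphi''=\sin\vphi .
\]
The coefficient on the left is positive, so there is a sine-Gordon kink on this line. By \eqref{s1},
\[
c_0^2-s_1^2=\frac{\alpha(1+r)(r-\nu^2)}{r(\mu^2-\nu^2)}>0,
\]
and $c_0<s_2$ by Proposition \ref{pr:slow}. So (L) holds with $q^0=[1|-1]$.

\medskip
In none of these ranges is $q^0$ parallel to $e_2$. In (c) this is because $r$ and $\mu^2$ lie on opposite sides of $1$. The excluded value $r=\nu^2$ defines a surface in parameter space, and Theorem \ref{th:exist} gives the following result.

\begin{theorem}\label{th:CJJ}
Let $0<\alpha<1$ and $\alpha\nu^4+(\mu^2-1)\nu^2\ne\alpha\mu^2$. Then the kink speeds of \eqref{CJJ} in $(s_1,s_2)$ form a countably infinite set without isolated points. Every charge in the open sector between $(\mu^2,-r)$ and $q^0$ is realized. In the ranges (a) and (b), for each $n\ge1$ there are kinks of charge $2nq^0$ at infinitely many speeds accumulating at $s_1$.
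\end{theorem}

The last kinks are bunches of $2n$ fluxons in one junction. They are exact radiationless counterparts of the bunched states simulated, with damping and bias, in \cite{GMU}.

As an illustration take $\mu=1$ and $\nu>1$, so that $r=1$. The junctions then differ only in their critical currents, and they have the same limit speed when uncoupled. Nevertheless every charge $[m|-n]$ with $m>n>0$ travels in the window, and only at isolated speeds. Different uncoupled limit speeds, which the mechanism of \cite{CG} requires, are thus not necessary for speed selection.

The excluded surface contains the identical junctions $\mu=\nu=1$. There the kink $\psi=-\vphi$ exists at all speeds below $s_2$, so case 2) occurs.

\subsection{Coupled chains of adsorbed atoms}

Here $R$ is the identity, and
\[
K=\begin{pmatrix}1&\beta\\\beta&1\end{pmatrix},\qquad
V=2-\cos\vphi-\cos\psi+\alpha\big(1-\cos(\vphi-\psi)\big).
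\]
We take $0<\beta<1$ and $\alpha\ge0$. Then $e_2\propto(1,1)$, and the kink $\vphi=\psi$ found in \cite{CG} exists throughout $G$. This is case 2). By Theorem \ref{th:three}, there are no other kinks in the window.

On the diagonal, $V_v=0$ and $V_{vv}\propto\cos\vphi+2\alpha$. For $\alpha>1/2$ the diagonal is therefore a valley. Now give the chains slightly different masses, $R=\mathrm{diag}(1,\mu^2)$ with $\mu\ne1$ close to $1$. The valley persists with $q^0=[1|1]$, but $e_2$ is no longer parallel to it. An arbitrarily small difference of masses thus turns case 2) into case 3).

\subsection{The modified Katsura model}

In this model \cite{Kat,CG}, $K$ is the identity and
\[
R=\mathrm{diag}(c_1^{-2},c_2^{-2}),\qquad V=\tfrac14\vphi^4-\vphi\cos\beta\psi+\tfrac34,
\]
with $c_1\ne c_2$. The window lies between $c_1$ and $c_2$. The speed obtained in \cite{CG} satisfies
\[
1-c^2/c_2^2=2\beta^2(1-c^2/c_1^2).
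\]
The two brackets $1-c^2/c_i^2$ have the same sign, so this speed is not in the window. By Proposition \ref{pr:slow}, when it carries a kink it lies in the range where kinks exist at every speed. What distinguishes it is the explicit form of the solution.

Selection does hold in the window. The vectors $e_1,e_2$ lie along the coordinate axes, and Theorem \ref{th:N} applies to the adjacent vacua $(1,0)$ and $(-1,\pi/\beta)$. The speeds in $G$ of kinks joining them, if there are any, can accumulate only at $\min(c_1,c_2)$.

\section{Discussion. Dynamical considerations}

In the window each vacuum is a saddle-centre, and Lemmas \ref{le:double} and \ref{le:mult} are versions of the cascades described in \cite{MHO,KL,GR}. The additional ingredient here is the ray. Because of monotonicity it is defined for all $u$, and it depends continuously on $c$ even when it runs into a vacuum. This yields the exclusion of intervals in Lemma \ref{le:noint}. It also yields the kinks of primitive charge in Theorem \ref{th:exist}, which are not obtained by gluing copies of a known kink.

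Lemma \ref{le:acc} concerns a singular limit of the kind studied in \cite{BGG,BGP,BGLP}. Those works obtain asymptotic formulas, through a Stokes constant. We obtain no formula for the speeds, but our argument covers every potential satisfying (P) and (W), whether or not such a constant vanishes.

Several questions remain open. We have not decided whether case 1) can occur, nor what happens for \eqref{CJJ} on the surface $r=\nu^2$ when $\mu\ne1$. For $N>2$, monotonicity is not available in the lower intervals $(s_j,s_{j+1})$. Finally, we make no claim about stability; formal arguments suggest that embedded solitons are in general only semi-stable \cite{YMK}.

\section{Conclusions}

We have described the speeds of all finite energy travelling waves of two coupled fields with an even periodic potential, apart from the single value $s_1$. Every speed below $s_1$ occurs, and none from $s_2$ upwards. Between them, the set of speeds is empty, or the whole window, or homeomorphic to the rationals. The whole window requires a charge aligned with the fast linear mode.

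A valley of the potential in any other direction gives the third case, and so does a single straight kink in any other direction. Every charge in a sector is then realized, and each travels in the window only at isolated speeds. A speed produced inside the window by an invariant line, as in \cite{CG}, is therefore one member of an infinite family, and the family can exist when no such line does.

\appendix

\section{Orbits near a vacuum}\label{app:A}

Here we prove Lemma \ref{le:box}. In the variables of \eqref{sys}, $M=\mathrm{diag}(1,-B)$.

By Section \ref{sec:lin}, the first order system has one simple eigenvalue $\lambda>0$, and all its other eigenvalues have nonpositive real part. Its strong unstable manifold is an analytic curve, depending analytically on $c$ (see e.g.\ \cite{CFL}). By \eqref{timelike}, this curve projects onto a graph $v=\sigma(u,c)$ with $\sigma_u\cdot B\sigma_u<1$ for small $u$. Its branch $u>0$ is an orbit leaving $b$. Its branch $u<0$, run backwards, is an orbit ending at $b$. This proves (i).

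On the graph we have $u'^2=Q(u)$, where $Q$ is the analytic function defined by
\[
(1-\sigma_u\cdot B\sigma_u)\,Q=2V(u,\sigma).
\]
For a general orbit, $w=v-\sigma$ satisfies
\begin{equation}\label{weq}
w''=X(u,w)-\sigma_{uu}\,(u'^2-Q),\qquad X=-B^{-1}V_v-\sigma_uV_u-\sigma_{uu}Q,
\end{equation}
with the derivatives of $V$ evaluated at $(u,\sigma+w)$. Since the graph consists of orbits, $X(u,0)=0$. Hence
\[
X=-\Omega w+O\big((|u|+|w|)\,|w|\big),\qquad \Omega=-X_w(0,0).
\]

The linear map $(u,v)\mapsto v-\sigma_u(0)u$ has kernel spanned by $\xi$, and it intertwines $M^{-1}H$ with $-\Omega$. Use it to transport the scalar product $H$ from the $H$-orthogonal complement of $\xi$. We obtain a scalar product $\langle\,,\rangle$, continuous in $c$, for which $\Omega$ is symmetric and positive definite. For $N=2$, $\Omega=k^2$.

In a small box $V$ is comparable to $u^2+|v|^2$. So the last equation in \eqref{sys} gives
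\[
|u|+|v|+|w|+|w'|\le Cu'.
\]
The same equation, combined with the definition of $Q$, gives
\[
(1-\sigma_u\cdot B\sigma_u)(u'^2-Q)=2u'\,\sigma_u\cdot Bw'+w'\cdot Bw'+2V(u,\sigma+w)-2V(u,\sigma).
\]
The right side is $O\big(u'(|w|+|w'|)\big)$. Inserting these bounds into \eqref{weq}, we find
\begin{equation}\label{key}
|w''+\Omega w|\le Cu'\,(|w|+|w'|).
\end{equation}

Thus $E=\langle w',w'\rangle+\langle\Omega w,w\rangle$ satisfies $|E'|\le Cu'E$. Since $\int u'\,dz\le2\delta$ in the box, (ii) follows. For $N=2$ we have
\[
\theta'=k-kw\,(w''+k^2w)/|\zeta|^2,
\]
and (iii) follows from \eqref{key}. \qed

\section{Motion along the valley}\label{app:B}

Here we prove Lemma \ref{le:valley}. Put $w=v-h(u)$ and
\[
Z(u,w)=V(u,h+w)-V(u,h),\qquad I=\tfrac12\eps^2w'^2+Z .
\]
For all $u$ we have $Z=Z_w=0$ and $Z_{ww}>0$ at $w=0$. By periodicity there are $w_0,\kappa,C>0$ such that
\[
Z\ge\kappa w^2,\qquad |Z_u|\le Cw^2\qquad\text{for }|w|\le w_0 .
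\]
From \eqref{sys} we get $\eps^2w''=-Z_w-\eps^2(h_uV_u+h_{uu}u'^2)$, and hence
\[
I'=Z_u\,u'-\eps^2w'\,(h_uV_u+h_{uu}u'^2).
\]

Suppose that $|w|\le w_0$ and $I\le1$. Then
\[
u'^2=\eps^2(h_uu'+w')^2+2V\le2\eps^2h_u^2u'^2+4+2\max V,
\]
so $u'\le C$ for small $\eps$. Since $V\ge0$ has bounded second derivatives, $|V_u|\le C\sqrt V\le Cu'$. Also $\eps|w'|\le\sqrt{2I}$. Therefore
\[
\Big|\frac{dI}{du}\Big|\le C\big(I+\eps\sqrt I\big)\le C_1(I+\eps^2).
\]

The function $I$ vanishes at $u=0$. It is continuous at junctions, where all velocities tend to zero. Gronwall's inequality gives $I\le\eps^2(e^{C_1u}-1)$. For small $\eps$ this bound keeps $|w|<w_0$ and $I<1$ up to $u=L$, so it holds on the whole interval. It implies $|w|\le C\eps$ and $|w'|\le C$. \qed

\end{document}
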